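\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf Mode stability of hot Einstein-Maxwell-scalar\\[1ex]
black holes and a dipole instability of cold ones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Einstein-Maxwell-scalar theory with coupling $f(\phi)=1+\alpha\phi^4$, quasinormal modes computed for $\alpha=200$ and $l\le2$ suggested that the only instability, for any $\alpha$, is a radial mode of the cold scalarized branch. We treat the problem analytically. For an arbitrary coupling, we bound the energy of the coupled polar perturbations from below by the energy of a single field. For the quartic coupling and every $\alpha>0$, we prove that no nodeless scalarized black hole has a growing mode with $l\ge2$. Growing dipole modes are absent whenever the horizon value of the scalar field obeys $\alpha\phi_H^4\ge3$. For large $\alpha$, the hot branch is mode stable for all $l\ge0$, down to its turning point. The cold branch, in contrast, has a second instability at large $\alpha$: a growing polar dipole mode.
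\end{abstract}

\section{Introduction}

Charged black holes can carry scalar hair when a scalar field couples to the Maxwell invariant through a function $f(\phi)$ \cite{HRSF}. In some Einstein-Maxwell-scalar (EMs) models, hairy solutions exist although the Reissner-Nordstr\"om (RN) black hole never becomes tachyonic \cite{AHPR}. The standard example is $f=1+\alpha\phi^4$. Its nodeless scalarized black holes were found numerically in \cite{HCB}. They form a \emph{cold} branch and a \emph{hot} branch, which meet at a minimum of the charge to mass ratio $q$.

Bl\'azquez-Salcedo, Herdeiro, Kahlen, Kunz, Pombo and Radu \cite{QNM} computed the lowest quasinormal modes of these solutions for $\alpha=200$ and $l=0,1,2$. They found a single instability, a radial mode of the cold branch, and expected the same for all $\alpha$ and $l$. Other couplings were studied numerically in \cite{MZ}.

On the analytic side, Jansen, Rostworowski and Rutkowski \cite{JRR} derived master equations for general EMs black holes. Gannouji and Rodr\'iguez B\'aez \cite{GR} proved axial stability and obtained necessary conditions for polar stability. To our knowledge, polar stability of the hot black holes has not been proved for any $l\ge1$. It cannot simply be inferred from radial stability, as scalar-Gauss-Bonnet models show \cite{Hier}.

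Here, we prove the following for nodeless solutions. We write $s_H=\alpha\phi_H^4$, and $a_H$, $t_H$ denote the reduced horizon area and temperature.
\begin{itemize}
\item[i.] For every $\alpha>0$, there is no growing mode with $l\ge2$ on either branch (Theorem \ref{th:high}).
\item[ii.] For every $\alpha>0$, there is no growing mode with $l=1$ if $s_H\ge3$, or if $s_H\ge0.71$ and $a_Ht_H\ge3/5$ (Theorem \ref{th:dip}).
\item[iii.] For large $\alpha$, these conditions cover the hot branch, which is mode stable for all $l\ge0$ (Theorem \ref{th:hot}).
\item[iv.] For large $\alpha$, cold black holes with $q$ near any given value in $(0,1)$ have a growing $l=1$ mode (Theorem \ref{th:cold}).
\end{itemize}
The last result disproves the expectation that the radial mode is the only instability for all $\alpha$.

Sections 2 and 3 describe the theory and its black holes. In Section 4 we reduce polar stability to an inequality for one function. We study the multipoles in Section 5 and conclude in Section 6. The perturbation equations are derived in the Appendix.

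\section{EMs theory}

The action is
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\,\big[R-2\partial_\mu\phi\,\partial^\mu\phi-f(\phi)F_{\mu\nu}F^{\mu\nu}\big],\qquad f>0 .
\end{equation}
A prime denotes $d/d\phi$, and $\beta=f'/(2f)$.

We consider static, spherically symmetric, asymptotically flat black holes with mass $M$, electric charge $Q\ne0$, temperature $T_H>0$ and horizon area $A_H$. In units where $T_HA_H=2$, their metric takes the standard form \cite{BMG}
\begin{equation}
ds^2=-e^{-2V}dt^2+e^{2V}\big(w^2d\tau^2+w\,d\Omega^2\big),\qquad C=\coth\tau,\quad w=C^2-1 .
\end{equation}
Spatial infinity is at $\tau=0$, where $V=0$, and the horizon is at $\tau=\infty$. A dot denotes $d/d\tau$. With
\[
m=\dot V,\qquad z=\dot\phi,\qquad P=Q^2e^{-2V}/f,\qquad k=m+\beta z,
\]
the field equations read
\begin{equation}\label{bg}
\dot m=-P,\qquad \dot z=-\beta P,\qquad \dot P=-2kP,\qquad m^2+z^2=1+P .
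\end{equation}
Near the horizon, $m,z,P,\phi$ are smooth functions of $e^{-2\tau}$, with limits $1,0,0,\phi_H$.

\section{EMs black holes}

Since $\dot m<0$, we have $m>1$. We define
\begin{equation}
B^2=m^2-1=P-z^2,\qquad h=\frac zB,\qquad \Lambda=\frac P{B^2}=1+h^2,\qquad m=\coth T .
\end{equation}
Then $\dot T=\Lambda\ge1$, so $T\ge T_*+\tau$ with $T_*=T(0)>0$. Consequently $\Delta=C-m$ satisfies $0<\Delta<C-1$. The areal radius $r=e^V\sqrt w$ and $\Delta$ obey
\begin{equation}\label{Delta}
\dot r=-\Delta r,\qquad \dot\Delta=P-w=z^2-\Delta(C+m).
\end{equation}

For the quartic coupling we put $s=\alpha\phi^4$, so that $f=1+s$. A solution is \emph{nodeless} if $\phi(0)=0$ and $\phi>0$ for $\tau>0$. In that case $\beta$, $z$ and $h$ are positive for $\tau>0$.

The system (\ref{bg}) is autonomous. The value $\phi_H$ fixes the orbit, and the first zero of $\phi$, if there is one, fixes the origin of $\tau$. Nodeless solutions are therefore labelled by $\phi_H$. Their reduced quantities $q=Q/M$, $a_H=A_H/(16\pi M^2)$ and $t_H=8\pi MT_H$ satisfy
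\begin{equation}
q^2=P(0)/m(0)^2,\qquad a_Ht_H=\tanh T_* .
\end{equation}
In \cite{HCB}, $q$ first decreases with $\phi_H$, along the cold branch, and then increases, along the hot branch.

\section{Linear perturbation theory}

A \emph{growing mode} is a perturbation proportional to $e^{-i\omega t}$, with ${\rm Im}\,\omega>0$, that is ingoing at the horizon and outgoing at infinity. We put $L=l(l+1)$. Integrals over $\tau$ run from $0$ to $\infty$ unless limits are shown.

The Appendix shows that spherical and polar perturbations obey a Schr\"odinger system whose symmetric potential vanishes at both ends. Growing modes are its bound states. Such a mode exists if and only if the potential energy $U$ is negative for some compactly supported perturbation.

\subsection{Spherical perturbations}

For $l=0$ the only master variable is the scalar perturbation $\psi$, and
\begin{equation}\label{rad}
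U=\int\psi\,\mathcal R\psi\,d\tau,\qquad
\mathcal R=-\frac{d^2}{d\tau^2}+P(2\beta^2-\beta')-2\frac{d}{d\tau}\Big(\frac{z^2}{\Delta}\Big),
\end{equation}
where the last term is a multiplication operator. Let $\Psi$ solve $\mathcal R\Psi=0$ with $\Psi(\infty)=1$. By Sturm's theorem, the number of growing modes equals the number of zeros of $\Psi$ in $(0,\infty)$.

\subsection{Axial perturbations}

This sector is settled by \cite[Secs.~4.3, 4.4]{GR}. For Lagrangians $f_1(\phi)R/2+f_2(\phi,X,F)$, with $X=-(\partial\phi)^2/2$ and $F=-F_{\mu\nu}F^{\mu\nu}/4$, static spherical electrically charged black holes have no growing axial modes if $f_1>0$ and $\partial f_2/\partial F>0$. Here $f_1=2$ and $\partial f_2/\partial F=4f$, so the result applies to all $l\ge1$.

\subsection{Polar perturbations}

The master variables are the scalar perturbation $\psi$, the relative perturbation $j$ of the electric flux and, for $l\ge2$, a traceless deformation $g$ of the spheres. Their energy $U$ is given in (\ref{U}) and (\ref{ab}). It is controlled by a single field.

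\begin{proposition}\label{pr:red}
Let $f>0$ be any smooth coupling and let $l\ge1$. If
\begin{equation}\label{I}
I_L[X]=\int\frac1\Lambda\Big[\dot X^2+(Lw-\beta'P)X^2\Big]d\tau\ \ge0
\end{equation}
for all compactly supported $X$, there is no growing polar mode with this $l$.
\end{proposition}

\begin{proof}
Take a compactly supported perturbation. In Appendix A.2 we transform it to a gauge in which $u=\delta V$, $\psi$ and $j$ are $O(\tau)$ at infinity and $O(e^{-\tau})$ at the horizon. There we show that $U\ge\int\mathcal E\,d\tau$, with
\begin{align}\label{E}
\mathcal E={}&\dot u^2+\dot\psi^2+Lw(u^2+\psi^2)\nonumber\\
&+P\Big[\frac{\dot j^2}{Lw}+j^2-4j(u+\beta\psi)+2(u+\beta\psi)^2-\beta'\psi^2\Big].
\end{align}
Set $\zeta=u/m$, $X=\psi-z\zeta$ and $\eta=\zeta+zX/P$. Then
\begin{align}\label{id}
\mathcal E={}&\frac1\Lambda\Big[\dot X^2+(Lw-\beta'P)X^2\Big]+\dot\zeta^2+Lw\zeta^2
+\frac{P}{Lw}\big(\dot j-Lw\eta\big)^2\nonumber\\
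&+P\Big(j-\dot\zeta-\beta X-\frac zP\dot X\Big)^2
+\frac d{d\tau}\Big[2P\eta j-\beta zX^2-2\beta P\zeta X-Pk\zeta^2\Big].
\end{align}
To verify this, note that $u+\beta\psi=k\zeta+\beta X$ and
\[
2(u+\beta\psi)+\dot\eta-2k\eta=\dot\zeta+\beta X+\frac zP\dot X,\qquad
u^2+\psi^2-P\eta^2=\zeta^2+\frac{X^2}\Lambda .
\]
These relations match the terms containing $j$ or $Lw$. The remaining terms of type $X^2$, $\zeta X$ and $\zeta^2$ match by, respectively,
\[
(\beta z)^{\displaystyle\cdot}=\beta'z^2-\beta^2P,\qquad
(\beta P)^{\displaystyle\cdot}=(\beta'z-2k\beta)P,\qquad
\dot k=\beta'z^2-(1+\beta^2)P .
\]
The total derivative integrates to zero, so $U\ge I_L[X]$. Cutting off $X$ at both ends shows that $I_L[X]\ge0$.
\end{proof}

The variables $\zeta$ and $X$ are components along and across the background geodesic of the sigma model of \cite{BMG}. The proposition immediately excludes growing polar modes whenever $Q^2(\ln f)''\le2Lfr^2$ everywhere. This holds on the RN branch.

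For nodeless solutions we use an $S$-deformation \cite{KI}. Define
\begin{equation}
K=\beta B/h>0,\qquad D=m+1-K .
\end{equation}
From (\ref{bg}) we get $\dot h=\Lambda(mh-\beta B)$, and hence
\[
(\dot h/\Lambda)^{\displaystyle\cdot}+\beta'B^2h=\Lambda h,\qquad
(h^2/\Lambda)^{\displaystyle\cdot}=2(D-1)h^2/\Lambda .
\]
With $X=hF$ and any smooth function $S(\tau)$, it follows that
\[
I_L=\int\frac{h^2}\Lambda\Big[\dot F^2+(Lw-\Lambda^2)F^2\Big]d\tau
=\int\frac{h^2}\Lambda\Big[(\dot F-SF)^2+(\mathcal B-\mathcal A)F^2\Big]d\tau ,
\]
where
\begin{equation}\label{AB}
\mathcal A=2DS+2h^2+h^4,\qquad \mathcal B=Lw-\dot S-(S-1)^2 .
\end{equation}
It therefore suffices to find an $S$ with $\mathcal A\le\mathcal B$.

\section{Mode spectrum}

From now on $f=1+\alpha\phi^4$ and all solutions are nodeless.

\subsection{Bounds on the background}

Let $\hat\phi=\int_0^\phi\sqrt f\,d\phi$, $\sigma=\alpha\hat\phi^4$ and $\vartheta=\hat\phi/\sqrt f$. Define
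\[
y=\frac z\vartheta=\frac{d\ln\hat\phi}{d\tau},\qquad
p=\beta\vartheta=\frac{2s}{1+s}\frac\vartheta\phi,\qquad
n=\Big(\frac{\beta'}\beta+\beta\Big)\vartheta=\frac{3+s}{1+s}\frac\vartheta\phi .
\]
Equations (\ref{bg}) give $Kh^2=py$, $\dot m=-\Lambda(m^2-1)$ and
\begin{equation}\label{sys}
\dot y=-y(y+K),\qquad (h^2)^{\displaystyle\cdot}=2\Lambda h^2(D-1),\qquad
\dot D=\Lambda D(2-D)-K(n-p)y .
\end{equation}
At the horizon $K\to2$, and $y$, $h^2$, $D$ are $O(e^{-2\tau})$. Therefore $h^2/y\to p_H/2$ and $D/y\to(n_H-p_H)/2$.

\begin{lemma}\label{le:alg}
For $\phi>0$ we have $p<1$, $\;n+\frac32p\le3$ and $\;n\le1+4/(2+3\sigma)$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $\hat\phi^2\le\phi^2(1+s/5)$. The first two claims then follow from
\[
4s^2(1+s/5)<(1+s)^3,\qquad (1+s/5)(3+4s)^2\le9(1+s)^3 .
\]
For $s\ge3$ we have $n^2\le(1+s/5)(3+s)^2/(1+s)^3\le0.9$, which gives the third claim.

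For $s\le3$, use $\sqrt{1+s/5}\le1+s/10$ and $f^{3/2}\ge1+\frac32s+\frac14s^2$ to obtain
\[
n-1\le\frac{2-0.2s-0.15s^2}{1+1.5s+0.25s^2},\qquad 2+3\sigma\le2+3s+1.2s^2+0.12s^3 .
\]
The numerator times the last polynomial is at most $4+5.6s+1.5s^2-0.45s^3$. This is at most $4+6s+s^2$, which is four times the denominator.
\end{proof}

\begin{lemma}\label{le:h}
We have $y\le1/\tau\le C-1/(3C)$ and $h^2\le y/(m+1)$.
\end{lemma}

\begin{proof}
The first inequality follows from $(1/y)^{\displaystyle\cdot}\ge1$, and the second from the series of ${\rm arccoth}\,C$.

The ratio $h^2(m+1)/y=p(m+1)/K$ tends to $p_H<1$ at the horizon. Its logarithmic derivative is $\Lambda(m+1-2K)+y+K$. Wherever the ratio equals $1$, this is $(m+1)(1-p)(1+2h^2)>0$. At the largest such $\tau$ the derivative would have to be non-positive, so there is no such point.
\end{proof}

\begin{lemma}\label{le:bar}
Let $\mu=(m+1)/2$. The inequality
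\begin{equation}\label{bar}
D+h^2\le\kappa\mu y
\end{equation}
holds for all $\tau$ with $\kappa=3/2$. It holds with $\kappa=1$ if $s_H\ge0.71$, and with $\kappa=4/5$ if $s_H\ge3$.
\end{lemma}

\begin{proof}
We first bound $\sigma_H$, using $\hat\phi=\phi\int_0^1\sqrt{1+sx^4}\,dx$. At $s=0.71$ the integral is at least $1+s/10-s^2/72$. At $s=3$ it is at least $6/5$, by concavity of the square root. Hence
\begin{equation}\label{sigH}
\sigma_H>0.909>\frac e3\quad(s_H\ge0.71),\qquad
\sigma_H>6.2>\frac49e^{5/2}\quad(s_H\ge3).
\end{equation}

Put $E=D+h^2$ and $J=E-\kappa\mu y$. Lemma \ref{le:alg} gives $n_H<2\kappa$ in all three cases, so $J<0$ near the horizon. Suppose $J$ has a largest zero $\tau_0>0$. Then $\dot J(\tau_0)\le0$, and we derive a contradiction.

At $\tau_0$, Lemma \ref{le:h} gives $h^2\le y/2$, and so $D\ge0$. Equations (\ref{sys}) yield
\[
\dot J=E(2K+y)-Kny+h^2\big[K(E+K)+\Lambda(3D-4)\big].
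\]
Since $K>0$, $K\ge2-D$ and $E+K\ge2+h^2$, we obtain
\begin{equation}\label{Jdot}
\dot J\ge\kappa\mu y^2+Ky(2\kappa\mu-n)+h^2\big[\kappa\mu y-h^2(3-2D)\big].
\end{equation}
If $n\le2\kappa\mu$, this is at least $\kappa y^2-\frac12(\frac32-\kappa)y^2>0$. The case $\kappa=3/2$ is thereby settled.

Now let $\kappa\le1$ and $n>2\kappa\mu$. In (\ref{Jdot}) insert $K=\mu(2-\kappa y)+h^2$ and
\[
h^2(3-2D)=py\,\frac{3-2D}K\le\frac32py .
\]
Using $n+\frac32p\le3$ and $h^2\le y/2$, and writing $x_+=\max(x,0)$, we find
\begin{equation}\label{Jdot2}
\frac{\dot J}{\mu y}\ge\frac{5\kappa-3}2\,y-(2-\kappa y)_+(n-2\kappa).
\end{equation}
This is positive for $y\ge2/\kappa$. For $y<2/\kappa$, Lemma \ref{le:alg} shows that it is positive provided
\begin{equation}\label{need}
\sigma>\tfrac23(1-y)\quad(\kappa=1),\qquad
\sigma>\tfrac89\big(\tfrac74-y\big)\quad(\kappa=\tfrac45).
\end{equation}

On $[\tau_0,\infty)$ the bound (\ref{bar}) holds, so $K\ge(2-\kappa y)_+$ and $-\dot y\ge2y$. Integration gives $y\ge2\ln(\hat\phi_H/\hat\phi)$, that is, $\sigma\ge\sigma_He^{-2y}$. Since $(c-y)e^{2y}\le\frac12e^{2c-1}$ for every $c$, (\ref{sigH}) implies (\ref{need}). Thus $\dot J(\tau_0)>0$ in every case.
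\end{proof}

Write $v=C-1$, so that $e^{2\tau}=(v+2)/v$. By (\ref{bar}), $(1/y)^{\displaystyle\cdot}\ge1+(2/y-\kappa)_+$. Integrating from $\tau=0$ gives
\begin{equation}\label{ybd}
y\le\frac2{e^{2\tau-\kappa}+\kappa-1}=\frac{2v}{e^{-\kappa}(v+2)+(\kappa-1)v}
\qquad(\tau\ge\kappa/2).
\end{equation}
For $S\ge1$, Lemmas \ref{le:h} and \ref{le:bar} and $D<m+1$ give two bounds on $\mathcal A$:
\begin{align}
\mathcal A&\le\kappa(m+1)Sy+h^2(h^2-2S+2),\label{A1}\\
\mathcal A&\le2(m+1)S+\frac{2C}{m+1}+\frac{C^2}{(m+1)^2}.\label{A2}
\end{align}
We use (\ref{A1}) for $C\le3$ and (\ref{A2}) for $C\ge3$. In each application below, $h^2\le C/2\le2S-2$ for $\tau\le\kappa/2$, so the last term of (\ref{A1}) can be dropped there.

\subsection{Modes with $l=0$}

We begin with a form of the turning point principle \cite{Sorkin}.

\begin{lemma}\label{le:turn}
The number of growing radial modes is constant on any interval of $\phi_H$ on which $dq/d\phi_H\ne0$.
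\end{lemma}

\begin{proof}
Leave the asymptotic value $\phi_\infty$ free. Then $\Psi=\partial\phi/\partial\phi_H$ at fixed $r$, $Q$ and horizon radius $r_H$, so $\Psi(0)=\partial\phi_\infty/\partial\phi_H$. Changing $r_H/Q$ at fixed $\phi_H$ shifts the origin of $\tau$. This changes $\phi_\infty$ at first order, because $z>0$.

Hence $\Psi(0)=0$ exactly where $r_H/Q$ is stationary along the family $\phi_\infty=0$. By the first law \cite{HCB}, these are the stationary points of $q$. The zeros of $\Psi$ are simple, so their number can change only there.
\end{proof}

\begin{proposition}\label{pr:fold}
There is a number $s_1>0.71$ such that the following hold for all sufficiently large $\alpha$.
\begin{itemize}
\item[(a)] Nodeless solutions exist for $0.71\le s_H\le\max(3,s_1)$, and they have $a_Ht_H\ge3/5$.
\item[(b)] At $s_H=0.71$ we have $dq/d\phi_H<0$.
\item[(c)] At $s_H=s_1$ we have $dq/d\phi_H>0$, and there is no growing radial mode.
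\end{itemize}
\end{proposition}

\begin{proof}
Rescale $\phi$ by $\alpha^{1/4}$, and $P$ and $m-1$ by $\alpha^{1/2}$. The equations and their horizon-regular solutions then depend smoothly on $\alpha^{-1/2}$. In the limit $\alpha\to\infty$,
\[
s=\phi^4,\qquad m=1,\qquad P=\lambda e^{-2\tau}/f,\qquad \ddot\phi=-\beta P .
\]
By concavity, $\phi$ has a transversal zero for every $\phi_H$. Placing it at $\tau=0$ defines $\lambda(\phi_H)=\lim\sqrt\alpha\,q^2$. Also $a_Ht_H\to1$, and the last term of $\mathcal R$ is $O(\alpha^{-1/2}e^{-2\tau})$. This proves (a), and it suffices to prove (b) and (c) in the limit.

Rescaling $\lambda$ translates $\tau$, so
\[
\frac{d\lambda}{d\phi_H}=\frac{2\lambda\Psi(0)}{z(0)},\qquad
\mathcal Rz=-2\beta P,\qquad
\mathcal R\phi=2\,\frac{3s-1}{1+s}\,\beta P .
\]

\emph{The function $\Psi$ has at most one zero in $[0,\infty)$.} We use a comparison argument in the style of \cite{Kwong}. Suppose that $\tau_2<\tau_1$ are its two largest zeros. Choose $c>0$ so that the increasing function $F=c\phi-z$ vanishes at $\tau_1$. The ratio $\mathcal RF/(\beta P)$ is strictly increasing, and integration by parts gives $\int_{\tau_1}^\infty\Psi\,\mathcal RF\,d\tau=0$. Hence $\mathcal RF<0$ on $(\tau_2,\tau_1)$, where also $\Psi<0$. But then
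\[
0<\int_{\tau_2}^{\tau_1}\Psi\,\mathcal RF\,d\tau=-\dot\Psi(\tau_2)F(\tau_2)<0 ,
\]
which is impossible.

\emph{Proof of (b).} Let $s_H=0.71$ and $W=\sqrt f\,P/z$. We have $K=(m+1)\beta/\bar\beta$, where $\bar\beta$ is the average of $\beta$ over $(\tau,\infty)$ with weight $P$. Since $\beta$ increases with $\phi$ for $s\le3$, we get $\dot W/W=K-2\le0$. Therefore
\[
\int\phi\,\mathcal R\phi\,d\tau=4\int_0^{\phi_H}\frac{s(3s-1)}{f^{5/2}}\,W\,d\phi
\le4W\big|_{s=1/3}\int_0^{\phi_H}\frac{s(3s-1)}{f^{5/2}}\,d\phi .
\]
The last integrand equals $\big(\frac23\phi f^{-3/2}-\frac{11}6\phi f^{-1/2}\big)'+\frac76f^{-1/2}$. Bounding $f^{-1/2}$ by its Taylor polynomial of degree four in $s$, the last integral divided by $\phi_H$ is at most
\[
\frac{2}{3f_H^{3/2}}-\frac{11}{6f_H^{1/2}}+\frac76\Big(1-\frac{s_H}{10}+\frac{s_H^2}{24}-\frac{5s_H^3}{208}+\frac{35s_H^4}{2176}\Big)
<0.2982-1.4019+1.1031<0 .
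\]
So $\Psi$ has a zero in $(0,\infty)$, and it has no other. Hence $\Psi(0)<0$ and $d\lambda/d\phi_H<0$.

\emph{Proof of (c).} We have $\phi_H=\int\tau\beta P\,d\tau\le\frac\lambda4\max(\beta/f)$, so $\lambda\to\infty$ as $\phi_H\to\infty$. Thus $d\lambda/d\phi_H>0$ at some $s_H=s_1>0.71$. There $\Psi(0)>0$, so $\Psi$ has no zero.
\end{proof}

\subsection{Modes with $l=1$}

\begin{theorem}\label{th:dip}
For every $\alpha>0$, a nodeless black hole has no growing $l=1$ mode if (a) $s_H\ge3$, or (b) $s_H\ge0.71$ and $a_Ht_H\ge3/5$.
\end{theorem}

\begin{proof}
We show that $\mathcal A\le\mathcal B$ for $L=2$.

(a) Take $\kappa=4/5$ and $S=(C+1)/2$, so that $\mathcal B=5v+\frac94v^2$. Recall that $m<C$.

\emph{Range $\tau\ge2/5$.} Here $v<2$ and $y\le2v/(0.898+0.249v)$. Thus $h^2\le1.114v$, and the last term of (\ref{A1}) is at most $0.13v^2$. It remains to check
\[
0.8(v+2)^2\le(5+2.12v)(0.898+0.249v),
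\]
which holds for $0\le v\le2$.

\emph{Range $\tau\le2/5$, $C\le3$.} Here $C>2.6$ and $\mathcal A\le\frac25(C+1)^2(C-\frac19)$. This bound minus $\mathcal B$ is convex in $C$, and it is negative at $C=2.6$ and at $C=3$.

\emph{Range $C\ge3$.} The right side of (\ref{A2}) is convex in $m\in[1,C]$. Its values at the endpoints are at most $\frac14C^2+3C+2$ and $(C+1)^2+3$. Both are at most $\mathcal B=\frac14(C-1)(9C+11)$.

(b) Take $\kappa=1$ and $S=C$, so that $\mathcal B=2(C-1)(C+2)$. The hypothesis on $a_Ht_H$ means $T_*\ge\ln2$. With $x=e^{-2\tau}$, it gives
\[
m+1\le\frac2{1-x/4}=\frac{8(C+1)}{3C+5}.
\]

\emph{Range $\tau\ge1/2$.} Here $y\le2ex$ and $h^2\le ex\le2v$. Since $\mathcal B/C=4x(3-x)/(1-x^2)$, we need
\[
e(1-x^2)\le(3-x)(1-x/4).
\]
The difference of the two sides is $(e+\frac14)x^2-\frac74x+3-e$, which has negative discriminant.

\emph{Range $\tau\le1/2$, $C\le3$.} Here $C>2.16$ and $\mathcal A\le8(C+1)(C^2-\frac13)/(3C+5)$. This is at most $\mathcal B$ when $3C^3-12C^2-C+26\le0$. The cubic is convex on $[2.16,3]$ and negative at both ends.

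\emph{Range $C\ge3$.} By (\ref{A2}),
\[
\mathcal A\le\frac{16C(C+1)}{3C+5}+C+\frac{C^2}4\le\frac{19}3C-2+\frac{C^2}4\le\mathcal B .\qedhere
\]
\end{proof}

For $\alpha=200$, case (a) covers all $\phi_H\ge0.35$. This includes the hot solution with $q=0.9$ and $\phi_H=0.4011$ tabulated in \cite{HCB}.

Some lower bound on $s_H$ is necessary, as we now show.

\begin{theorem}\label{th:cold}
Let $0<q_0<1$. For all sufficiently large $\alpha$ there is a nodeless black hole with a growing radial mode and a growing polar $l=1$ mode. As $\alpha\to\infty$, it has $q\to q_0$ and $s_H=O(1/\alpha)$.
\end{theorem}

\begin{proof}
Put $\phi=\alpha^{-1/2}\Phi$. As $\alpha\to\infty$, the equations (\ref{bg}) become
\[
m=\coth(\tau+T_*),\qquad P=m^2-1,\qquad \ddot\Phi=-G,\qquad G=2P\Phi^3 ,
\]
and $q=1/\cosh T_*$. Choose $T_*$ so that $q=q_0$.

To obtain a solution, minimize $\int\dot\Phi^2d\tau$ subject to $\Phi(0)=0$ and $\int P\Phi^4d\tau=1$. The minimum is attained, because $\Phi^2\le\tau\int\dot\Phi^2d\tau$ and $P$ decays exponentially. A multiple of the minimizer is a positive concave solution that is regular at the horizon. Its zero at $\tau=0$ is transversal. By continuous dependence, the full equations have a nearby nodeless solution with $\phi_H=\alpha^{-1/2}\Phi(\infty)$ for all large $\alpha$.

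Consider a fixed compactly supported $\psi$, with $j=0$. Since $z$ and $\beta$ are $O(\alpha^{-1/2})$, so are the metric perturbations (\ref{ab}). For $l=0$ and $l=1$ we therefore have
\begin{equation}\label{lim}
U\to\int\Big[\dot\psi^2+(Lw-6P\Phi^2)\psi^2\Big]d\tau .
\end{equation}
For $l=0$, the choice $\psi=\Phi$ gives $-4\int P\Phi^4d\tau<0$.

For $l=1$, take
\[
\psi=C\Phi-\dot\Phi .
\]
This is the action on $\Phi$ of a conformal Killing vector of $AdS_2\times S^2$, as in identities of Kazdan-Warner type \cite{KW}. It is positive, because $\dot\Phi\le\Phi/\tau<C\Phi$, and it is $O(\tau^2)$ at $\tau=0$. Using $\dot C=-w$, $\dot w=-2Cw$ and $\dot G=6P\Phi^2\dot\Phi-2mG$, we find
\[
-\ddot\psi+(2w-6P\Phi^2)\psi=CG-\dot G-6P\Phi^2\psi=-2\Delta G .
\]
Hence (\ref{lim}) equals $-2\int\Delta G\psi\,d\tau<0$.

Both test functions can be cut off with an arbitrarily small change of (\ref{lim}). At the horizon one uses a long linear ramp. Thus $U$ takes negative values in both sectors for all large $\alpha$.
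\end{proof}

Since $s_H\to0$, these black holes lie below the turning point located in Proposition \ref{pr:fold}, on the cold side of the family.

\subsection{Modes with $l\ge2$}

\begin{theorem}\label{th:high}
For every $\alpha>0$, no nodeless black hole has a growing mode with $l\ge2$.
\end{theorem}

\begin{proof}
Take $\kappa=3/2$ and $S=C$. Since $L\ge6$, we have $\mathcal B\ge6v^2+14v=6C^2+2C-8$.

\emph{Range $\tau\ge3/4$.} Here $y\le2v/(0.446+0.723v)$. Thus $h^2\le2.25v$, and the last term of (\ref{A1}) is at most $0.57v^2$. It remains to check
\[
3(v+1)(v+2)\le(14+5.43v)(0.446+0.723v),
\]
which holds coefficient by coefficient.

\emph{Range $\tau\le3/4$, $C\le3$.} Here $C>1.5$ and $\mathcal A\le\frac32(C+1)(C^2-\frac13)$. Hence $\mathcal B-\mathcal A\ge\frac12(3-C)(3C^2-5)\ge0$.

\emph{Range $C\ge3$.} By (\ref{A2}), $\mathcal A\le2C(C+1)+C+C^2/4\le\mathcal B$.
\end{proof}

The unstable multipoles of the black holes of Theorem \ref{th:cold} are therefore exactly $l=0$ and $l=1$.

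\subsection{The hot branch}

For large $\alpha$, let $\mathcal H$ be the maximal interval of $\phi_H$ that contains the solution with $s_H=s_1$ and on which $dq/d\phi_H>0$. By Proposition \ref{pr:fold}, it starts at a stationary point of $q$ with $s_H>0.71$. When $q$ has a single turning point, as found in \cite{HCB}, $\mathcal H$ is the entire hot branch.

\begin{theorem}\label{th:hot}
For all sufficiently large $\alpha$, no nodeless black hole with $s_H\ge0.71$ has a growing mode with $l\ge1$. No black hole in $\mathcal H$ has a growing mode with any $l\ge0$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:fold}(a), every solution with $s_H\ge0.71$ meets one of the hypotheses of Theorem \ref{th:dip}. Together with Theorem \ref{th:high}, this proves the first statement. It applies to $\mathcal H$ by Proposition \ref{pr:fold}(b). Radial stability on $\mathcal H$ follows from Proposition \ref{pr:fold}(c) and Lemma \ref{le:turn}.
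\end{proof}

\section{Conclusion}

We have reduced a sufficient condition for polar stability of EMs black holes to the single inequality (\ref{I}), for any positive coupling. For the quartic coupling, this excludes growing modes with $l\ge2$ for every $\alpha$, and growing dipole modes under explicit conditions on horizon data. At large $\alpha$ the hot branch is mode stable in all multipoles.

The cold branch is more unstable than expected in \cite{QNM}. At large $\alpha$ it has a growing dipole mode, which is threefold degenerate. Cold black holes act as critical solutions in spherically symmetric evolutions \cite{Jiang}. Those of Theorem \ref{th:cold} have at least four unstable directions once that symmetry is dropped.

Several questions remain open. The lower bounds on $\alpha$ in Theorems \ref{th:cold} and \ref{th:hot} are not explicit, and we have not proved that the turning point of $q$ is unique. In particular, we have not decided whether the cold dipole mode is already present at $\alpha=200$. At that coupling, dipole stability of hot solutions with $\phi_H<0.35$ is proved only under the background conditions of Theorem \ref{th:dip}(b), and radial stability still rests on the numerical work \cite{HCB,QNM}.

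\appendix
\section{Perturbation equations}

\subsection{Quadratic action}

We follow the reduction method of Moncrief \cite{Moncrief}. Master equations for the same sector were obtained differently in \cite{JRR,GR}.

It is convenient to use the closed form $\tilde F=f\,{*F}$. The field equations then follow from the action with $fF^2$ replaced by $\tilde F^2/f$, and the background is magnetic.

Let $Y$ be a real unit-normalized spherical harmonic on the unit sphere $(\Omega,\nabla)$, and let $\hat Y_{AB}=\nabla_A\nabla_BY+\frac L2\Omega_{AB}Y$. We take
\begin{align}
ds^2={}&-\frac w{r^2}e^{2NY}dt^2+r^2we^{2aY}(d\tau-\nu Ydt)^2\nonumber\\
&+r^2\tilde\Omega_{AB}\Big(dx^A+\frac{2b}L\nabla^AYd\tau\Big)\Big(dx^B+\frac{2b}L\nabla^BYd\tau\Big),
\end{align}
with $\tilde\Omega=\Omega\exp(4g\hat Y/L)$. The scalar field is $\phi+\psi Y$. The potential of $\tilde F$ is perturbed by a multiple of $j\,\epsilon_A{}^B\nabla_BY$, normalized so that $\tilde F_{AB}=Q(1+jY)\epsilon_{AB}$. For $l=1$ the function $g$ is absent. For $l=0$, $b$, $g$ and $j$ are absent.

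The vector field $\xi Y\partial_\tau+(2\chi/L)\nabla^AY\partial_A$ acts by
\begin{gather}
\delta a=\dot\xi-(\Delta+C)\xi,\qquad \delta b=\dot\chi+\tfrac12Lw\xi,\qquad \delta\ln r=-\Delta\xi-\chi,\nonumber\\
\delta g=\chi,\qquad \delta j=-2\chi,\qquad \delta\psi=z\xi,\qquad \delta N=-m\xi .\label{gauge}
\end{gather}
The Ansatz is preserved when $\chi=-\Delta\xi$. The combination $Z=b+\Delta a+z\psi$ then changes by $\mathcal D\xi$, where
\[
\mathcal D=\tfrac12Lw+\Delta(m-\Delta).
\]
For $l\ge1$ we have $\mathcal D>0$, because $\Delta^2<w$. The conditions $g_{tA}=0$, $\delta r=0$ and $Z=0$ thus fix the gauge completely and algebraically. They may therefore be imposed in the action \cite{MST}.

We decompose the slices with respect to the spheres. The mean curvature of a sphere is $2e^{-aY}H/(r\sqrt w)$, with $H=bY-\Delta$, and its shear is proportional to $\dot g-b$. The Gauss curvature of $\tilde\Omega$ is $1+(L-2)gY$, up to second-order terms that integrate to zero. Also $\int\hat Y_{AB}\hat Y^{AB}=L(L-2)/2$.

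\emph{Constraint.} To first order, the Hamiltonian constraint is
\[
we^{2aY}\big[1+(L-2)gY+LaY\big]-3H^2-2\dot H-2H(\Delta+C-\dot aY)=\dot\phi^2+e^{2aY}P(1+jY)^2 .
\]
Here and in (\ref{pot}), $\phi$ and the factor $1/f$ in $P$ are the perturbed ones. The linear part is
\begin{equation}\label{con}
\dot Z+(C-2\Delta)b+Pj-\tfrac12w\big[La+(L-2)g\big]=0 .
\end{equation}

\emph{Kinetic terms.} The radial, angular, mixed and traceless parts of the extrinsic curvature of the slices are proportional to $a_t+\dot\nu-(\Delta+C)\nu$, $\Delta\nu$, $b_t+\frac12Lw\nu$ and $g_t$. Half the Lagrangian thus contains
\begin{align*}
r^4\Big[&2\Delta\nu\big(a_t+\dot\nu-(\Delta+C)\nu\big)-\Delta^2\nu^2+\frac{(b_t+\frac12Lw\nu)^2}{Lw}\\
&+(\psi_t+z\nu)^2+\frac{Pj_t^2}{Lw}+\frac{L-2}Lg_t^2\Big].
\end{align*}
After integrating $\nu\dot\nu$ by parts and using (\ref{Delta}), this becomes
\begin{equation}\label{kin}
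r^4\Big[\psi_t^2+\frac{Pj_t^2}{Lw}+\frac{L-2}Lg_t^2+\frac{(b_t-\frac12Lw\nu)^2}{Lw}+2\nu Z_t\Big].
\end{equation}

\emph{Potential terms.} The static part of half the Lagrangian, with the sign reversed and $N=0$, is
\begin{align}\label{pot}
&e^{aY}\Big[-w\big(1+(L-2)gY\big)+w|\nabla\phi|^2+P(1+jY)^2\Big]\nonumber\\
&+e^{-aY}\Big[2mH-H^2+\Big(\dot\phi-\frac{2b}L\nabla Y\cdot\nabla\phi\Big)^2\Big],
\end{align}
plus the shear and tangential flux terms, which are already quadratic. Expanding and integrating over the sphere gives
\begin{align}\label{U}
U=\int\Big\{&\dot\psi^2+Lw\psi^2+\frac{P(\dot j+2b)^2}{Lw}+\frac{L-2}L(\dot g-b)^2\nonumber\\
&+P\big[j^2-4\beta j\psi+(2\beta^2-\beta')\psi^2+2a(j-\beta\psi)\big]\nonumber\\
&+(P-w)a^2-2Cab-b^2-(L-2)wag-2az\dot\psi-4zb\psi\Big\}d\tau .
\end{align}

\emph{Reduction.} For $l\ge1$ we set $Z=0$. The shift $\nu$ is then auxiliary and drops out of (\ref{kin}). The constraint (\ref{con}) is algebraic, and
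\begin{equation}\label{ab}
\frac{\mathcal Db}\Delta=\frac{L-2}2wg-Pj-\frac{Lwz}{2\Delta}\psi,\qquad a=-\frac{b+z\psi}\Delta .
\end{equation}
For $l=0$, the equation of $\nu$ gives $Z=0$ at nonzero frequency, and (\ref{U}) reduces to (\ref{rad}).

The terms of (\ref{U}) with a single derivative are $2z^2\psi\dot\psi/\Delta$ and $-\frac{4b}{Lw}(\mathcal Db/\Delta)^{\displaystyle\cdot}$, up to terms without derivatives. Both can be removed by integrating by parts. In the variables
\[
r\psi,\qquad r\sqrt{P/(Lw)}\;j,\qquad r\sqrt{(L-2)/L}\;g,\qquad dr_*=-r^2d\tau,
\]
we obtain a Schr\"odinger system in $r_*$ with a real symmetric potential matrix.

At the horizon, $w$, $\Delta$, $\mathcal D$ and $P$ are comparable to $e^{-2\tau}$, and $z=O(e^{-2\tau})$. The potential is therefore $O(e^{-2\tau})$. At infinity, $\mathcal D\simeq(L-2)/(2\tau^2)$ for $l\ge2$ and $\mathcal D\simeq3M/\tau$ for $l=1$. The potential is $O(r^{-2})$ in both cases.

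\subsection{Change of gauge}

Let $(\psi,j,g)$ have compact support, let $a,b$ be given by (\ref{ab}), and put $N=0$. We use (\ref{gauge}) to bring the spatial metric to the form
\[
e^{2V+2uY}\big(w^2d\tau^2+w\,\tilde\Omega_{AB}dx^Adx^B\big).
\]
This gauge plays the role of Brill's coordinates in his mass formula \cite{Brill}. It requires
\[
\dot\chi+\tfrac12Lw\xi=-b,\qquad \dot\xi-C\xi+\chi=-a ,
\]
and then $u=-\Delta\xi-\chi$.

Put $C=\cosh\rho$ and $\gamma=\sqrt{L/2}\ge1$. Eliminating $\xi$ gives $\chi_{\rho\rho}-\gamma^2\chi=$ (a compactly supported source). We choose the solution that vanishes at $\rho=0$ and decays as $\rho\to\infty$. Near the horizon it is
\[
\chi=\chi_0\sinh\gamma\rho,\qquad \xi=\frac{\chi_0\cosh\gamma\rho}{\gamma\sinh\rho},\qquad \rho\simeq2e^{-\tau}.
\]
The transformed fields $u,\psi,j,g$ are thus $O(e^{-\tau})$ at the horizon and $O(\tau^\gamma)$ at infinity. The transformed lapse is $e^{-V-uY+\tilde NY}$, with $\tilde N=u-m\xi$.

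In this gauge, the static Lagrangian is $e^{\tilde NY}$ times
\[
2\ddot V+2w\nabla^2V+\dot V^2+w|\nabla V|^2+\dot\phi^2+w|\nabla\phi|^2-1-(L-2)wgY+P(1+jY)^2 ,
\]
evaluated on the perturbed $V$ and $\phi$, plus the shear and tangential flux terms. Up to a total derivative, its quadratic part is
\[
\mathcal L_2=\mathcal E+\frac{L-2}L\dot g^2+\tilde N\mathcal C,\qquad
\mathcal C=2\ddot u+2m\dot u+2z\dot\psi+\dots
\]
Here $\mathcal E$ is (\ref{E}), and the omitted terms contain no derivatives. The expression $\mathcal C$ is the linearized Hamiltonian constraint, so it vanishes for our perturbation.

Let $\mathsf O$ be the linearized static Euler-Lagrange operator, acting on all fields including the lapse. Let $\mathsf x$ and $\tilde{\mathsf x}$ be the perturbation before and after the transformation. The operator $\mathsf O$ is formally symmetric and annihilates pure gauge perturbations. Since $\mathsf x$ has compact support,
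\[
U=\int\mathsf x\cdot\mathsf O\mathsf x\,d\tau=\int\tilde{\mathsf x}\cdot\mathsf O\tilde{\mathsf x}\,d\tau .
\]
From the form of $\mathcal L_2$,
\[
\tilde{\mathsf x}\cdot\mathsf O\tilde{\mathsf x}=\mathcal L_2-\frac d{d\tau}\Big[u\dot u+\psi\dot\psi+\frac{Pj\dot j}{Lw}+\frac{L-2}Lg\dot g
+\tilde N\dot u-u\dot{\tilde N}+\tilde N(mu+z\psi)\Big].
\]
At infinity the bracket is $O(\tau^{2\gamma-1})$ and vanishes. At the horizon $u\propto e^{-\tau}$ and $\tilde N\propto e^{\tau}$ to leading order, so the bracket tends to $-\lim u\tilde N$. Moreover,
\[
\lim_{\tau\to\infty}u\tilde N=\lim_{\tau\to\infty}\xi(\Delta\xi+\chi)=\chi_0^2\Big(1+\gamma^{-2}\lim_{\tau\to\infty}\frac\Delta w\Big)\ge0 .
\]
Therefore
\[
U=\int\Big[\mathcal E+\frac{L-2}L\dot g^2\Big]d\tau+\lim_{\tau\to\infty}u\tilde N\ \ge\int\mathcal E\,d\tau ,
\]
which is the inequality used in Proposition \ref{pr:red}.

\end{document}
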